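\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lsm}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gradient blowup for an aggregation model]{A short proof of
wellposedness and gradient blowup for a nonlocal aggregation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang showed that a one-dimensional aggregation equation with
degenerate diffusion has smooth local solutions, and that the gradient
blows up in finite time for all nontrivial nonnegative data in
$C_c^\infty$. We give a short self-contained proof. A single energy
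inequality, valid at every order, allows us to build the solution from an
ordinary differential equation, without any parabolic theory. We also
correct one of their growth estimates, whose constant has to depend on the
data.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t u+\partial_x(u\,K'*u)=r\,\partial_x(u^2\partial_xu),
 & t>0,\ x\in\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
with $r>0$. We assume that the kernel $K$ is even and locally absolutely
continuous, that $K'\in L^1(\R)$, and that $K''$ is a finite measure. The
model case is $K(x)=e^{-|x|}$, for which $K''=K-2\delta$. Topaz, Bertozzi
and Lewis \cite{TBL} proposed \eqref{eq} to describe the density of a
swarm. It is a continuity equation,
\begin{equation}\label{cont}
\partial_tu+\partial_x(uv)=0,\qquad v=V-r\,u\,\partial_xu,\qquad V=K'*u,
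\end{equation}
in which $V$ draws distant individuals together and the local part of $v$
pushes them out of crowded regions.

When $r=0$ the density itself can become unbounded in finite time, as shown
by Bodnar and Vel\'azquez \cite{BV}. For weak solutions of aggregation
equations with degenerate diffusion, including their boundedness when
diffusion dominates, see \cite{BS,BRB}. Without the nonlocal term,
\eqref{eq} is a porous medium equation, for which \^Otani and Sugiyama
\cite{OS} constructed smooth local solutions.

Smooth solutions of \eqref{eq} were studied by Li and Zhang \cite{LZ}, whose
proofs are written for $K=e^{-|x|}$. They add a viscosity and solve the
viscous problem by a contraction argument resting on a quasilinear
solvability lemma from \cite{OS}. They then estimate $u$, $u_x$, $u_{xx}$,
$u_{xxx}$ and the higher derivatives in turn, the last through four cases.
For nonnegative data they also develop a global viscous theory, using
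maximum principles and a parabolic gradient estimate. We know of no other
proof of their theorems.

Our argument is organized around the quantity
\[
\Lambda(u)=\|u\|_\infty+\|u_x\|_\infty^2 .
\]
If the terms of $\partial_x^{m+1}(u^3)$ are sorted by the number of
undifferentiated factors, one computation shows that every norm
$\|\partial_x^mu\|_2$ grows at a rate $O(\Lambda)$. This computation uses
neither the sign of $u$ nor a maximum principle, so it survives a frequency
cutoff, and Picard's theorem replaces the whole viscous theory (Section~2).
The quantity $\Lambda$ also controls its own growth, which yields the
existence time and the blowup alternative at once (Section~3). Finally, the
flow of the full velocity $v$ gives the sign, the mass and the support of
$u$ from one formula, and blowup follows (Section~4).

Most of the tools are classical. The frequency cutoff is Friedrichs' method
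\cite{BCD,MB}, the product estimate is Moser's \cite{Mo}, and the
continuation argument follows Beale, Kato and Majda \cite{BKM}. Absorbing
commutators into a degenerate dissipation is familiar from the linear theory
\cite{OR}. Energy methods of this kind are applied to related nonlocal
equations in \cite{GO,CJ}. From \cite{LZ} we take the $L^2$ estimate for
differences, the $L^p$ computations for $u$ and $u_x$ (which follow the
$L^\infty$-energy method of \cite{OS}), and the idea that the two ends of the
support must collide.

We turn to the statements, which correspond to the four theorems in the
introduction of \cite{LZ}. Let $H^\infty=\bigcap_{m}H^m(\R)$. A
\emph{solution} on a time interval $I$ is a function $u\in C(I;H^3)$ that
satisfies \eqref{eq} in the sense of distributions. This class contains the
Sobolev classes in which \cite{LZ} works. A solution is \emph{smooth} if it
belongs to $C(I;H^m)$ for every $m$. The constants $c,C>0$ below depend only
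on $K$ and $r$. We begin with local existence, for data of either sign.

\begin{thm}[Smooth local solution]\label{thm1}
Let $u_0\in H^\infty$ and $T_0=c\,(1+\|u_0\|_2+\|u_0'\|_\infty)^{-2}$. Then
\eqref{eq} has exactly one solution on $[0,T_0]$. It is smooth, and it
belongs to $C^\infty([0,T_0]\times\R)$. It is nonnegative if $u_0$ is.
\end{thm}

Only the gradient can prevent this solution from being continued.

\begin{thm}[Continuation and growth of $L^p$ norms]\label{thm2}
Let $u_0\in H^\infty$, and let $u$ be the smooth solution with maximal
lifespan $[0,T)$. If $T<\infty$, then $\|u_x(t)\|_\infty\to\infty$ as
$t\to T$, and in fact
\begin{equation}\label{rate}
\liminf_{t\to T}\,(T-t)\|u_x(t)\|_\infty^2\ge c .
\end{equation}
If $u_0\ge0$, then $u\ge0$. For data of either sign and all $0\le t<T$,
\begin{align}
\|u(t)\|_p&\le\|u_0\|_p\,e^{Cpt}, &&2\le p<\infty,\label{g1}\\
\|u(t)\|_p&\le\|u_0\|_p\exp\bigl(Ct^{5/6}\|u_0\|_2^{2/3}e^{Ct}\bigr),
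 &&2\le p\le\infty,\label{g2}\\
\|u(t)\|_p&\le\|u_0\|_p\exp\bigl(C_*t\,\|u_0\|_2\,e^{C_*t}\bigr),
 &&2\le p\le\infty,\label{g3}
\end{align}
where $C_*$ depends only on $K$, $r$, $\|u_0\|_2$ and $\|u_0\|_\infty$.
\end{thm}

\begin{rem}\label{rem}
In \cite{LZ}, \eqref{g3} is stated for $u_0\ge0$ with a generic constant.
The constant cannot be independent of $u_0$. Take $K=e^{-|x|}$ and
$u_0(x)=\phi(x/\eta)$, where $\phi\in C_c^\infty$, $0\le\phi\le1$, and
$\phi=1$ near $0$. The equation gives
\[
u_t(0,0)=2-(K*u_0)(0)\ge2-\eta\|\phi\|_1,
\]
while \eqref{g3} with $p=\infty$ forces
$u_t(0,0)\le C_*\eta^{1/2}\|\phi\|_2$. Hence $C_*\to\infty$ as $\eta\to0$.
In the arXiv version of \cite{LZ}, the contribution of $-2\delta$ to the
$L^p$ estimate appears with the wrong sign and is then discarded. That step
is also the source of their bound on $\|u\|_\infty$ up to the blowup time.
Here that bound comes from \eqref{g2}, whose constant does not depend on the
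data.
\end{rem}

Integrability below $L^2$ is propagated as well.

\begin{thm}[Data in $L^p$]\label{thm3}
If $u_0\in H^\infty\cap L^p$ with $1\le p<2$, then the maximal solution
belongs to $C([0,T);L^p)$. If $p=1$, then $\|u(t)\|_1=\|u_0\|_1$ for all
$t<T$.
\end{thm}

For blowup we need the kernel to be attractive, in the sense that
\begin{equation}\label{attr}
\text{for each $L>0$ there is $c_L>0$ with $K'\le-c_L$ a.e.\ on $(0,L)$.}
\end{equation}
The kernel $e^{-|x|}$ satisfies this with $c_L=e^{-L}$.

\begin{thm}[Gradient blowup]\label{thm4}
Assume \eqref{attr}. Let $u_0\in C_c^\infty(\R)$ be nonnegative, not
identically zero, and supported in an interval of length $L$. Then the
maximal solution has lifespan $T\le L/(2c_L\|u_0\|_1)$, and
\[
\lim_{t\to T}\|u_x(t)\|_\infty=\infty,\qquad
\sup_{0\le t<T}\|u(t)\|_p<\infty\quad(1\le p\le\infty).
\]
\end{thm}

\textbf{Notations.} Functions are real valued. We write
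$\partial=\partial_x$, $\|\cdot\|_p$ for the norm of $L^p(\R)$,
$\la\cdot,\cdot\ra$ for the $L^2$ inner product, and
$\|f\|_{H^m}^2=\sum_{j\le m}\|\partial^jf\|_2^2$. The relation $X\lsm Y$
means $X\le CY$, and subscripts indicate further dependence of the constant.
With $\kappa=\|K'\|_1+|K''|(\R)$, Young's inequality gives
\begin{equation}\label{young}
\|K'*f\|_p+\|\partial(K'*f)\|_p\le\kappa\|f\|_p,\qquad 1\le p\le\infty.
\end{equation}
Replacing $u$ by $r\,u(rt,x)$, we may and do take $r=1$. The equation then
reads
\[
u_t=F(u),\qquad F(u)=\tfrac13(u^3)_{xx}-(uV)_x,\qquad V=K'*u.
\]
Since $H^{m+2}$ is an algebra, $F:H^{m+2}\to H^m$ is a continuous polynomial
map for each $m\ge0$. In particular it is bounded and Lipschitz on bounded
sets. It follows that every solution is in $C^1(I;H^1)$, and that a smooth
solution is in $C^\infty(I;H^m)$ for all $m$, hence in
$C^\infty(I\times\R)$.

\section{The regularized equation and its limit}

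Let $P_N$, $N\ge1$, be the orthogonal projection of $L^2$ onto the functions
whose Fourier transform is supported in $[-N,N]$. We regularize \eqref{eq}
by
\begin{equation}\label{reg}
\partial_tu_N=P_NF(u_N),\qquad u_N(0)=P_Nu_0 .
\end{equation}

\begin{prop}[Local existence]\label{prop}
Let $u_0\in H^\infty$ and $\tau=c\,(1+\|u_0\|_{H^2}^2)^{-1}$. Then
\eqref{reg} has a solution $u_N\in C^1([0,\tau];P_NL^2)$ for every $N$. As
$N\to\infty$, these converge in every $C([0,\tau];H^m)$ to a smooth solution
of \eqref{eq}.
\end{prop}

\begin{cor}[Maximal solution]\label{cor}
For $u_0\in H^\infty$ there is a smooth solution $u$ with maximal lifespan
$[0,T)$. Every solution with the same data agrees with $u$ wherever both are
defined. If $T<\infty$, then $\int_0^T\Lambda(u(t))\,dt=\infty$.
\end{cor}

\subsection{The energy inequality}

We use the Gagliardo--Nirenberg inequality \cite{Ni}: for integers $k\ge1$
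and $0\le j\le k$, and for $f\in H^k(\R)$,
\[
\|\partial^jf\|_{2k/j}\lsm_k\|f\|_\infty^{1-j/k}\|\partial^kf\|_2^{j/k}.
\]
Suppose that $f_1,\dots,f_n\in H^\infty$ satisfy $\|f_i\|_\infty\le\mu$ and
$\|\partial^kf_i\|_2\le\nu$. H\"older's inequality then gives
\begin{equation}\label{moser}
\|\partial^{j_1}f_1\cdots\partial^{j_n}f_n\|_2\lsm_{k,n}\mu^{n-1}\nu
\qquad\text{whenever } j_1+\dots+j_n=k .
\end{equation}
This is also true, trivially, for $k=0$.

\begin{lem}\label{energy}
For $u\in H^\infty$ and $m\ge0$,
\begin{equation}\label{tame}
\la\partial^mF(u),\partial^mu\ra\le C_m\,\Lambda(u)\,\|\partial^mu\|_2^2 .
\end{equation}
For $u,w$ in the ball of radius $R$ in $H^3$,
\begin{equation}\label{stab}
\la F(u)-F(w),u-w\ra\le C_R\|u-w\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
\texttt{Step 1}: The diffusion term in \eqref{tame}. Sort the terms in
Leibniz' formula according to whether two, one or none of the factors are
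undifferentiated:
\[
\tfrac13\partial^{m+1}(u^3)=u^2\partial^{m+1}u+uA+B .
\]
Here $A$ is a linear combination of products $\partial^iu_x\,\partial^ju_x$
with $i+j=m-1$, and $B$ is a linear combination of products
$\partial^iu_x\,\partial^ju_x\,\partial^lu_x$ with $i+j+l=m-2$. Empty sums
are zero. By \eqref{moser} with $f_i=u_x$ and $k=m-1$,
\[
\|A\|_2\lsm_m\|u_x\|_\infty\|\partial^mu\|_2,\qquad
\|B_x\|_2\lsm_m\|u_x\|_\infty^2\|\partial^mu\|_2 .
\]
The factor $u$ in front of $A$ is exactly what the dissipation needs in
order to absorb that term:
\begin{align*}
\la\tfrac13\partial^{m+2}(u^3),\partial^mu\ra
&=-\|u\,\partial^{m+1}u\|_2^2-\la A,u\,\partial^{m+1}u\ra
  +\la B_x,\partial^mu\ra\\
&\le\tfrac14\|A\|_2^2+\|B_x\|_2\|\partial^mu\|_2
\lsm_m\|u_x\|_\infty^2\|\partial^mu\|_2^2 .
\end{align*}

\texttt{Step 2}: The nonlocal term in \eqref{tame}. Expanding, and
integrating by parts in the term $V\partial^{m+1}u$, we get
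\[
-\la\partial^{m+1}(uV),\partial^mu\ra
=\frac12\int V_x(\partial^mu)^2
-\sum_{j=0}^m\binom{m+1}{j}\la\partial^ju\,\partial^{m-j}V_x,\partial^mu\ra .
\]
By \eqref{young}, $\|V_x\|_\infty\le\kappa\|u\|_\infty$ and
$\|\partial^mV_x\|_2\le\kappa\|\partial^mu\|_2$. So \eqref{moser}, applied
to $u$ and $V_x$ with $k=m$, bounds the right side by
$C_m\|u\|_\infty\|\partial^mu\|_2^2$.

\texttt{Step 3}: Differences. Put $h=u-w$ and $g=\frac13(u^2+uw+w^2)\ge0$.
Then $F(u)-F(w)=(gh)_{xx}-(hV)_x-(w\,K'*h)_x$, and therefore
\[
\la F(u)-F(w),h\ra=-\int gh_x^2+\frac12\int(g_{xx}-V_x)h^2
-\la(w\,K'*h)_x,h\ra .
\]
The first term is nonpositive. The functions $g_{xx}$, $V_x$, $w$, $w_x$ are
bounded in terms of $R$, so \eqref{stab} follows from \eqref{young}.
\end{proof}

\subsection{Proof of Proposition \ref{prop} and Corollary \ref{cor}}

\begin{proof}[Proof of Proposition \ref{prop}]
All Sobolev norms are equivalent on the Hilbert space $P_NL^2$, so $P_NF$ is
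Lipschitz on its bounded sets. By Picard's theorem $u_N$ exists for as long
as it stays bounded. The operator $P_N$ is self-adjoint, commutes with
$\partial$, and fixes $u_N$. Hence \eqref{tame} gives
\begin{equation}\label{Hm}
\frac{d}{dt}\|u_N\|_{H^m}^2\le C_m\,\Lambda(u_N)\,\|u_N\|_{H^m}^2 .
\end{equation}
Let $y=1+\|u_N\|_{H^2}^2$. Then $\Lambda(u_N)\lsm y$, so $y'\le Cy^2$. For a
suitable $c$, it follows that $u_N$ exists on $[0,\tau]$ and that
$y\le2(1+\|u_0\|_{H^2}^2)$ there. By \eqref{Hm} again, $u_N$ is bounded in
each $C([0,\tau];H^m)$ uniformly in $N$.

In the rest of this proof constants may depend on $u_0$. Since
$\|(1-P_N)f\|_2\le N^{-1}\|f_x\|_2$, we have
\begin{equation}\label{err}
\|\partial_tu_N-F(u_N)\|_2+\|u_N(0)-u_0\|_2\le C/N .
\end{equation}
For $N'\ge N$, the difference $h=u_N-u_{N'}$ thus satisfies, by
\eqref{stab},
\[
\frac d{dt}\|h\|_2^2\le C\|h\|_2^2+CN^{-2},\qquad\|h(0)\|_2\le C/N .
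\]
So $(u_N)$ is Cauchy in $C([0,\tau];L^2)$. Because
$\|h\|_{H^m}^2\lsm_m\|h\|_2\|h\|_{H^{2m}}$, it is Cauchy in every
$C([0,\tau];H^m)$. By \eqref{err} its limit satisfies
$u(t)=u_0+\int_0^tF(u)\,ds$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Uniqueness follows from \eqref{stab} and Gronwall's inequality. The smooth
local solutions therefore fit together into a maximal one. Suppose that $T$
and $\int_0^T\Lambda(u)\,dt$ are both finite. By \eqref{tame},
$\|u(t)\|_{H^2}$ is bounded on $[0,T)$. Proposition \ref{prop}, applied at a
time close to $T$, then extends $u$ beyond $T$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

From here on $u$ is the solution of Corollary \ref{cor}, and
$\Lambda(t)=\Lambda(u(t))$. We first estimate $u$ itself.

\begin{lem}[Bounds on the density]\label{Lp}
Estimate \eqref{g1} holds. Moreover, for $0\le s\le t<T$ and
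$2\le p\le\infty$,
\begin{gather}
\|u(t)\|_p\le\|u(s)\|_p\exp\Bigl(\kappa\int_s^t\|u\|_\infty\Bigr),
 \label{up}\\
\int_0^t\|u\|_\infty\le2\,t^{5/6}\|u_0\|_2^{2/3}e^{\kappa^2t/3}.
 \label{uint}
\end{gather}
\end{lem}

\begin{proof}
For $2\le p<\infty$, multiplying \eqref{cont} by $|u|^{p-2}u$ gives
\begin{equation}\label{id}
\frac1p\frac d{dt}\|u\|_p^p=(p-1)\int|u|^{p-2}\,uu_x\,(V-uu_x).
\end{equation}
Since $uu_x(V-uu_x)\le V^2/4$, the right side is at most
$\frac{p-1}4\kappa^2\|u\|_p^p$, which proves \eqref{g1}. Since
$uu_x(V-uu_x)\le uu_xV$, it is also at most
\[
-\frac{p-1}p\int V_x|u|^p\le\kappa\|u\|_\infty\|u\|_p^p .
\]
This proves \eqref{up} for finite $p$, and we may let $p\to\infty$.

For $p=2$ we keep half of the dissipation in \eqref{id}, obtaining
$\frac d{dt}\|u\|_2^2+\|uu_x\|_2^2\le\|V\|_2^2\le\kappa^2\|u\|_2^2$. Thus
\[
\|u(t)\|_2^2+\int_0^t\|uu_x\|_2^2\le e^{\kappa^2t}\|u_0\|_2^2 .
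\]
Now $\|u\|_\infty^3\le3\int u^2|u_x|\le3\|u\|_2\|uu_x\|_2$. Hence
$\int_0^t\|u\|_\infty^6\le9e^{2\kappa^2t}\|u_0\|_2^4$, and H\"older's
inequality in time gives \eqref{uint}.
\end{proof}

The next inequality contains both the existence time and the blowup
alternative.

\begin{lem}[Lower bound on the lifespan]\label{life}
Let $C_0=4+6\kappa$. If $T<\infty$, then
\begin{equation}\label{lifespan}
C_0\,(T-s)\,\Lambda(s)\ge1\qquad\text{for all } 0\le s<T .
\end{equation}
\end{lem}

\begin{proof}
The gradient $q=u_x$ satisfies
\[
q_t=(u^2q_x+2uq^2-Vq)_x-V_xq-uV_{xx}.
\]
Multiply by $q^{p-1}$, with $p\ge2$ even, and integrate by parts. Drop the
term $-(p-1)\int u^2q^{p-2}q_x^2$, and use
$\int uq^pq_x=-\frac1{p+1}\int q^{p+2}$. This gives
\begin{align*}
\frac1p\frac d{dt}\|q\|_p^p
&\le\frac{2(p-1)}{p+1}\int q^{p+2}-\Bigl(2-\frac1p\Bigr)\int V_xq^p
 -\int uV_{xx}q^{p-1}\\
&\le\bigl(2\|q\|_\infty^2+3\kappa\|u\|_\infty\bigr)\|q\|_p^p,
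\end{align*}
because $\|V_{xx}\|_p\le\kappa\|q\|_p$. Apply Gronwall's inequality, let
$p\to\infty$, and combine the result with \eqref{up}. We find that
\[
\Lambda(t)\le\Lambda(s)\,e^{C_0J(t)},\qquad J(t)=\int_s^t\Lambda,
\qquad s\le t<T .
\]
Equivalently, $-\frac d{dt}e^{-C_0J(t)}\le C_0\Lambda(s)$. We have $J(s)=0$,
and $J(t)\to\infty$ as $t\to T$ by Corollary \ref{cor}. Integration over
$(s,T)$ gives \eqref{lifespan}.
\end{proof}

The remaining properties of $u$ come from the flow of $v=V-uu_x$. For
$T'<T$, this velocity and all its derivatives are bounded on
$[0,T']\times\R$. The equation
\[
\partial_tX(t,\alpha)=v(t,X(t,\alpha)),\qquad X(0,\alpha)=\alpha,
\]
therefore defines increasing diffeomorphisms $X(t,\cdot)$ of $\R$ for
$0\le t<T$. By \eqref{cont},
$\partial_t[u(t,X)X_\alpha]=(u_t+vu_x+uv_x)(t,X)\,X_\alpha=0$. Thus
\begin{equation}\label{flow}
u(t,X(t,\alpha))\,X_\alpha(t,\alpha)=u_0(\alpha),\qquad X_\alpha>0 .
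\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $R=\|u_0\|_2+\|u_0'\|_\infty$. Then
$\|u_0\|_\infty^3\le3\int u_0^2|u_0'|\le3R^3$, so
$\Lambda(0)\le2R+R^2<(1+R)^2$. By \eqref{lifespan} with $s=0$, we have
$T>C_0^{-1}(1+R)^{-2}$. Existence, smoothness and uniqueness now follow from
Corollary \ref{cor}, and nonnegativity follows from \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Nonnegativity and \eqref{g1} have been proved, and \eqref{g2} results from
inserting \eqref{uint} in \eqref{up}. If $T<\infty$, then \eqref{g2} shows
that $\|u(t)\|_\infty$ is bounded on $[0,T)$. So \eqref{lifespan} implies
\eqref{rate}.

For \eqref{g3} we may assume $u_0\ne0$. By \eqref{g2}, for $t\le1$ we have
$\|u(t)\|_\infty\le D$, with $D$ depending only on $\kappa$, $\|u_0\|_2$ and
$\|u_0\|_\infty$. Using this bound when $t\le1$, and \eqref{uint} when
$t\ge1$, we get
\[
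\int_0^t\|u\|_\infty\le\bigl(D+2\|u_0\|_2^{2/3}\bigr)\,t\,e^{\kappa^2t/3}.
\]
Now \eqref{up} gives \eqref{g3} with
$C_*=\kappa^2/3+\kappa(D+2\|u_0\|_2^{2/3})/\|u_0\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In $u_t=-u_xv-uv_x$ each factor belongs to $C([0,T);L^2\cap L^\infty)$.
Hence $u_t\in C([0,T);L^1\cap L^\infty)$, and
$u=u_0+\int_0^tu_t\in C([0,T);L^p)$. If $p=1$, take absolute values in
\eqref{flow} and integrate in $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

Let $u_0$ be supported in $[a_0,a_0+L]$, and put $M=\|u_0\|_1>0$. Follow the
two endpoints along the flow:
\[
a(t)=X(t,a_0),\qquad b(t)=X(t,a_0+L),\qquad a(t)<b(t).
\]
By \eqref{flow}, $u(t)$ is nonnegative, has integral $M$, and vanishes
outside the open interval $(a(t),b(t))$. In particular $v=V$ at $a(t)$ and
at $b(t)$. Since $K'$ is odd,
\[
(b-a)'=V(t,b)-V(t,a)=\int_a^b\bigl(K'(b-y)+K'(y-a)\bigr)u(t,y)\,dy .
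\]
By \eqref{attr} the right side is negative, so $b-a\le L$ throughout
$[0,T)$. By \eqref{attr} again, the right side is then at most $-2c_LM$.
Hence
\[
0<b(t)-a(t)\le L-2c_LMt\qquad(0\le t<T),
\]
which forces $T\le L/(2c_LM)$.

Theorem \ref{thm2} now gives $\|u_x(t)\|_\infty\to\infty$ as $t\to T$.
Finally, $\|u(t)\|_1=M$, and $\|u(t)\|_\infty$ is bounded on $[0,T)$ by
\eqref{g2}. All the intermediate $L^p$ norms are therefore bounded as well.
\qed

\end{document}
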